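\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tf}{\nabla^2_{\!\circ}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Symmetry Breaking in Santal\'o's Problem]{Symmetry Breaking and Circle Packing in Santal\'o's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Santal\'o's problem asks for the convex surfaces of least total mean curvature with given area in hyperbolic 3-space. We show that it has a phase transition at area $2\pi$, which is governed by a circle packing problem. We find the sharp Minkowski-type inequality to second order past the transition, and prove that the minimizers there are asymptotic to balls with an unbounded number of optimally packed caps cut off. For every area above $2\pi$, we show that no surface of revolution other than the flat double disk can be a minimizer. The same method gives the second order expansion, at the ball, of the missing boundary of Blaschke's diagram.
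\end{abstract}

\maketitle

\section{Introduction}

Minkowski \cite{minkowski} showed that the area $S(\Gamma)$ and the \emph{total mean curvature} $M(\Gamma):=\int_\Gamma H\,d\mu$ of a convex surface $\Gamma\subset\RR^3$ satisfy
\begin{equation}\label{eq:minkowski}
M(\Gamma)^2\geq 16\pi S(\Gamma),
\end{equation}
with equality only for spheres. Here $H$ is the sum of the principal curvatures. In hyperbolic space $\HH^3$, the geodesic sphere and the flat double disk of area $S$ have total mean curvature
$$
M_1(S):=\sqrt{16\pi S+4S^2},\qquad M_2(S):=\sqrt{2\pi^3S+\tfrac{\pi^2}{4}S^2},
$$
respectively. Santal\'o \cite{santalo1963} asked in 1963 whether $M\geq M_1(S)$ for all convex surfaces. Naveira and Solanes observed that large disks violate this, see \cite{natario}. In fact $M_2(S)<M_1(S)$ exactly when $S>\hat S:=8\pi(\pi^2-8)/(16-\pi^2)\approx7.665$. \emph{Santal\'o's problem} is to determine
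$$
M_{\min}(S):=\min\{M(\Gamma):\ \Gamma\subset\HH^3\text{ convex},\ S(\Gamma)=S\}
$$
and the surfaces that attain it, which we call \emph{minimizers}.

Ghomi and Spruck \cite{ghomi-spruck} proved that $M^2\geq16\pi S+2S^2$. Hong \cite{hong1} improved this to $M^2\geq16\pi S+2S^2+2\eta_0(V)^2$, where $\eta_0(V)$ is the area of the sphere enclosing the same volume $V$. In the other direction, Hong \cite{hong2} found that \emph{drums}, which are balls with two caps cut off, beat both the sphere and the disk for some areas, and proposed them as candidate minimizers. All of these candidates are surfaces of revolution.

For $S\leq2\pi$ the only minimizers are spheres. We include a proof (Proposition \ref{prop:sphere}) because we need it for compactness. Our subject is what happens beyond $2\pi$. The answer involves the constant
\begin{equation}\label{eq:delta}
\delta:=\sup\ \frac{\pi\left(\sum\rho_i^4\right)^2}{\sum\rho_i^6},
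\end{equation}
where the supremum is over all finite families of disjoint disks, of radii $\rho_i$, in the unit square. For equal radii the quotient is the usual packing density. We show in Section \ref{sec:delta} that $\pi/\sqrt{12}<0.908<\delta<0.92$.

\begin{thm}\label{thm:profile}
As $S\downarrow2\pi$,
\begin{equation}\label{eq:profile}
M_{\min}(S)^2=16\pi S+4S^2-\frac{20\,\delta}{3(8-5\delta)}\,(S-2\pi)^2+o\big((S-2\pi)^2\big).
\end{equation}
\end{thm}

Thus any formula for the sharp Minkowski inequality in $\HH^3$ must encode the value of the packing problem \eqref{eq:delta}. The packing is visible in the minimizers. A \emph{truncated ball} is a ball from which finitely many disjoint caps have been cut off by planes. We measure each cap by its angular radius $\alpha_i$, as seen from the center.

\begin{thm}\label{thm:shape}
For each $S>2\pi$ let $\Omega_S$ be a convex body bounded by a minimizer of area $S$. There are truncated balls $\Omega'_S$ such that, as $S\downarrow2\pi$, the symmetric difference satisfies $V(\Omega_S\triangle\Omega_S')=o(S-2\pi)$, and the caps of $\Omega_S'$ satisfy
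$$
\max\alpha_i\to0,\qquad
\frac{\sum\alpha_i^4}{S-2\pi}\to\frac{80\,\delta}{3\pi(8-5\delta)},\qquad
\frac{\left(\sum\alpha_i^4\right)^2}{4\sum\alpha_i^6}\to\delta .
$$
\end{thm}

The caps have total volume comparable to $S-2\pi$, so the error is negligible compared with them. The last limit says that they form an asymptotically optimal packing for \eqref{eq:delta}. By H\"older's inequality there are at least $c/(S-2\pi)$ of them. Since $\delta>\pi/\sqrt{12}$, they cannot all have the same size.

The loss of symmetry is not confined to areas near $2\pi$.

\begin{thm}\label{thm:symmetry}
For every $S>2\pi$, a minimizer of area $S$ which is a surface of revolution is a flat double disk. In particular, a drum is never a minimizer, and for $2\pi<S\leq\hat S$ every minimizer has a finite symmetry group.
\end{thm}

Santal\'o's problem has an older Euclidean relative. In 1916 Blaschke \cite{blaschke} asked which triples $(V,S,M)$ occur for convex bodies in $\RR^3$. By scaling, one has to find the set of possible values of
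$$
x:=16\pi S/M^2,\qquad y:=384\pi^2V/M^3 .
$$
Its lower boundary $y_{\min}(x)$ for $8/\pi^2<x<1$, which joins the disk to the ball, is known as the \emph{missing boundary} of the Blaschke diagram \cite{sangwine-yager}. It is governed by the same constant.

\begin{thm}\label{thm:blaschke}
As $x\uparrow1$,
$$
y_{\min}(x)=1-6(1-x)+\Big(\frac{36}{5\delta}-3\Big)(1-x)^2+o\big((1-x)^2\big).
$$
\end{thm}

These results do not solve either problem completely. We do not find the exact value of $\delta$, the exact minimizers at a fixed area above $2\pi$, or the range of areas in which disks are optimal.

Spheres are optimal in several neighboring problems. Ge, Wang and Wu \cite{ge-wang-wu} proved $M\geq M_1(S)$ for horo-convex surfaces. Wei and Zhang \cite{wei-zhang} recently proved the hyperbolic quermassintegral inequalities for all convex bodies; in $\HH^3$ these concern $M-2V$ rather than $M$. In Blaschke's problem, bodies of revolution were treated by Hadwiger and his collaborators, and the extremal ones are Euclidean drums \cite{hadwiger}. Section \ref{sec:symmetry} contains a hyperbolic counterpart of that result. To our knowledge, the idea of doing better by cutting off more caps is due to Bieri \cite{bieri}. Planar extremal problems also appear in the asymptotic theory of approximation of balls, see \cite{fejes-toth,bbsw}.

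Our main task is to prove a matching lower bound for arbitrary convex bodies. We first expand $M$ near a sphere, keeping a nonnegative term $\R$ that contains all second derivatives. A sum of squares identity then shows that $\R$ is small for minimizers. Finally, we show by a blow-up argument that a surface with small $\R$ is approximately a sphere with round flat faces. The auxiliary equation in Proposition \ref{prop:sphere} is in the spirit of \cite{brendle,delellis-topping}. The proof of Lemma \ref{lem:rigidity} uses a kinetic formulation, an idea used for a different rigidity problem in \cite{jop}.

\section{Preliminaries}

\subsection{Notation and Definitions of Convexity}
We work in the space $\HH^3(a)$ of constant curvature $a\in\{-1,0\}$. A \emph{convex body} $\Omega$ is a compact convex set, and a \emph{convex surface} is its boundary $\Gamma$. If $\Omega$ lies in a plane, both of its sides count toward the area. For smooth $\Gamma$ we write $\nu$ for the outer normal and $\II=\bar\nabla\nu$ for the shape operator, which we identify with the second fundamental form. We call $\Gamma$ \emph{strictly convex} if $\II>0$.

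Up to constant factors, $S$ is the measure of the lines meeting $\Omega$, and $M+2aV$ is the measure of the planes meeting $\Omega$ \cite{santalo-book}. This defines $M$ for all convex bodies, and $V,S,M$ are continuous in the Hausdorff metric. A bound on $M$ bounds the diameter, so the minima $M_{\min}$ and $y_{\min}$ are attained; see also \cite{hong2}. Smooth strictly convex surfaces are dense, as one sees in the Klein model. An edge with constant exterior angle contributes its length times that angle to $M$. In particular a flat body has $M$ equal to $\pi$ times its perimeter, and the isoperimetric inequality in $\HH^2$ gives $M\geq M_2(S)$ for flat bodies in $\HH^3$.

Suppose that the origin is interior to $\Omega$. Then $\Gamma$ is a radial graph $r=r(\omega)$ over the unit sphere $(\SSS^2,g)$. Put $f:=\coth r$ if $a=-1$, and $f:=1/r$ if $a=0$. Planes correspond to linear functions $f$, and convexity of $\Omega$ means that the $1$-homogeneous extension of $f$ to $\RR^3$ is convex. If $\theta$ is the angle between $\nu$ and $\partial_r$, the usual formulas for radial graphs become
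\begin{equation}\label{eq:graph}
\tan^2\theta=\frac{|\nabla f|^2}{f^2+a},\qquad
d\mu=\frac{d\omega}{(f^2+a)\cos\theta},\qquad
\II=\frac{\cos\theta}{f^2+a}\,(\nabla^2f+fg).
\end{equation}
We write $\av{h}$ for the mean of a function $h$ on $\SSS^2$, and $\|h\|^2:=\av{|h|^2}$. The trace-free Hessian is denoted by $\tf$. Bochner's formula gives
\begin{equation}\label{eq:bochner}
\|\tf v\|^2=\tfrac12\|\Delta v\|^2-\|\nabla v\|^2 .
\end{equation}

\subsection{Notation and Facts about Packings}
A \emph{packing} is a finite family of disjoint closed caps in $\SSS^2$, of radii $\alpha_i<\pi/2$. We set $\sigma_k:=\sum\alpha_i^k$. A sequence of packings is \emph{fine} if $\max\alpha_i\to0$.

\begin{lem}\label{lem:packing}
Along every fine sequence, $\sigma_4^2\leq(4\delta+o(1))\sigma_6$. For every sequence $t_j\downarrow0$ there is a fine sequence with $\sigma_4=t_j$ for large $j$, and $\sigma_4^2/\sigma_6\to4\delta$.
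\end{lem}

\begin{proof}
Fix $\eta>0$. Call the image of an open Euclidean square under a $(1+\eta)$-bi-Lipschitz map into $\SSS^2$ an $\eta$-square. Using fine grids in normal coordinates, cover $\SSS^2$ by finitely many $\eta$-squares $O_l$ of total area at most $4\pi+\eta$. Every sufficiently small cap lies in some $O_l$, and we assign it to one of these. By \eqref{eq:delta} and scaling, the caps assigned to $O_l$ satisfy
$$
\pi\Big(\sum\alpha_i^4\Big)^2\leq(1+C\eta)\,\delta\,|O_l|\sum\alpha_i^6 .
$$
Taking square roots, summing over $l$ and applying Cauchy--Schwarz gives $\sigma_4^2\leq(4\delta+C\eta)\sigma_6$.

For the second claim, take finitely many disjoint $\eta$-squares of total area at least $4\pi-\eta$. Fill them with copies, scaled by a small factor $s$, of a configuration within $\eta$ of the supremum \eqref{eq:delta}. This gives a packing with $\sigma_k=(1+O(\eta))4\pi s^{k-2}\sum\rho_i^k$ for $k=4,6$. Choose $s$ so that $t_j\leq\sigma_4\leq(1+C\eta)t_j$, and shrink all radii by a common factor to get $\sigma_4=t_j$. Finally let $\eta\to0$ slowly as $j\to\infty$.
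\end{proof}

Let $d_i$ be the spherical distance to the center of the $i$-th cap. The \emph{cap function} of the packing is
$$
w:=\tfrac12\sum(\alpha_i^2-d_i^2)_+ .
$$
Along a fine sequence, integration in polar coordinates gives, up to factors $1+o(1)$,
\begin{equation}\label{eq:moments}
\av{|\nabla w|^2}=2\av{w}=\frac{\sigma_4}{8},\qquad
\av{|\nabla w|^4}=4\av{w^2}=4\av{w|\nabla w|^2}=\frac{\sigma_6}{12}.
\end{equation}
A truncated ball with these caps, centered at the origin, has $f$ equal to a constant times $1+\hat w$, where $\hat w:=\sum(\cos d_i/\cos\alpha_i-1)_+$. Along a fine sequence, $\hat w=(1+o(1))w$ and $\nabla\hat w=(1+o(1))\nabla w$ uniformly.

\subsection{Notation and Facts about Tilted Normal Fields}
Let $\Gamma$ be smooth and convex, and let $Y$ be a smooth tangent field on $\Gamma$ with $\theta:=|Y|<\pi$. Write $Y=\theta e$, where $(e,\tau)$ is an orthonormal tangent frame, and define
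$$
X:=\cos\theta\,\nu+\sin\theta\,e,\qquad
\Lambda:=(1-\theta\cot\theta)\,\tau\otimes\tau,\qquad
L:=\nabla Y+(I-\Lambda)\II .
$$
These are smooth, also at the zeros of $Y$, and $\Lambda\geq0$.

\begin{lem}
With this notation,
\begin{align}
M(\Gamma)&=\int_\Gamma\big(\tr L+\tr(\Lambda\II)\big)\,d\mu,\label{eq:tiltM}\\
4\pi&=\int_\Gamma\Big(\frac{\sin\theta}{\theta}\det L+a\cos\theta\Big)\,d\mu.\label{eq:tiltGB}
\end{align}
\end{lem}

\begin{proof}
The first formula is the divergence theorem. For the second, put $e':=\cos\theta\,e-\sin\theta\,\nu$, so that $(e',\tau)$ is an orthonormal frame of $X^\perp$. For a tangent vector $\xi$ we have $\bar\nabla_\xi e=\nabla_\xi e-\II(\xi,e)\nu$, and hence
\begin{equation}\label{eq:dX}
\bar\nabla_\xi X=(L\xi\cdot e)\,e'+\frac{\sin\theta}{\theta}\,(L\xi\cdot\tau)\,\tau .
\end{equation}
By the Gauss equation for the subbundle $X^\perp$, its curvature form is the integrand of \eqref{eq:tiltGB}. Since $X$ is homotopic to $\nu$, this bundle has Euler number $2$.
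\end{proof}

If the origin is interior to $\Omega$, we may choose $Y$ so that $X=\partial_r$. Then $\bar\nabla_eX=f\cos\theta\,e'$ and $\bar\nabla_\tau X=f\tau$. So \eqref{eq:dX} and \eqref{eq:tiltM} give
\begin{equation}\label{eq:radialM}
M(\Gamma)=\int_\Gamma f\Big(\cos\theta+\frac{\theta}{\sin\theta}\Big)d\mu+\int_\Gamma(1-\theta\cot\theta)\,\II(\tau,\tau)\,d\mu .
\end{equation}
For a truncated ball centered at the origin, \eqref{eq:radialM} holds with the last integral omitted. Indeed, the first integrand equals $H$ on the spherical part. On a flat face it equals $\dv Y$, whose integral is the length of the edge times its exterior angle.

\section{Proof of Theorems \ref{thm:profile}, \ref{thm:shape} and \ref{thm:blaschke}}

We begin with the fact that will place minimizers close to a sphere.

\begin{prop}\label{prop:sphere}
A convex surface $\Gamma\subset\HH^3$ with area $0<S\leq2\pi$ and $M(\Gamma)\leq M_1(S)$ is a geodesic sphere.
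\end{prop}

\begin{proof}
\hfill\\
\textbf{Step 1: An auxiliary equation}

Suppose first that $\Gamma$ is any smooth strictly convex surface. We claim that $Y$ can be chosen so that $L$ has real eigenvalues and $\tr L$ is a constant $m\geq0$.

Let $h(\xi,\xi):=|\II\xi|^2$ be the third fundamental form. By the Codazzi equation its Levi-Civita connection is $\II^{-1}\circ\nabla\circ\II$. Take $Y=\II\nabla^h\psi$ for a function $\psi$. Then $\theta=|\nabla^h\psi|_h$ and $\nabla Y=\II\circ\operatorname{Hess}^h\psi$. It follows that $L\,\II^{-1}$ is symmetric, so $L$ has real eigenvalues. With all derivatives taken in the metric $h$,
$$
\tr L=A^{ij}\psi_{ij}-\chi(\theta^2)B^{ij}\psi_i\psi_j+H,\qquad
\chi(\theta^2):=\frac{1-\theta\cot\theta}{\theta^2}.
$$
Here $A=\II$ and $B=HI-\II$ are positive definite, and $\chi$ is smooth and positive on $[0,\pi^2)$ and tends to infinity at $\pi^2$.

For $0<\eta\leq1$ and $0\leq t\leq1$, consider solutions with $\theta<\pi$ of
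\begin{equation}\label{eq:aux}
A^{ij}\psi_{ij}-\chi(\theta^2)B^{ij}\psi_i\psi_j+tH=\eta\psi .
\end{equation}
The maximum principle gives $0\leq\eta\psi\leq\max H$. At a maximum point of $\theta^2$ we have $\psi_{ik}\psi_k=0$. Differentiating \eqref{eq:aux} in the direction $\nabla\psi$, we find at this point
$$
0\geq\tfrac12A^{ij}(\theta^2)_{ij}\geq c|\nabla^2\psi|^2-C|\nabla^2\psi|-C(1+\chi),
$$
with constants depending only on $\Gamma$. Hence $|\nabla^2\psi|\leq C\sqrt{1+\chi}$ there, and \eqref{eq:aux} gives $\chi\theta^2\leq C\sqrt{1+\chi}$. So $\theta$ is bounded away from $\pi$, uniformly in $t$ and $\eta$. Elliptic estimates now bound all derivatives of $\psi$.

The linearization of \eqref{eq:aux} is invertible, and $\psi=0$ is a solution for $t=0$. The continuity method therefore gives a solution for $t=1$. As $\eta\to0$, a subsequence of $\psi-\min\psi$ converges smoothly and $\eta\psi$ tends to a constant $m\geq0$. This proves the claim. Since $\det L\leq m^2/4$, formulas \eqref{eq:tiltM} and \eqref{eq:tiltGB} yield
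\begin{equation}\label{eq:m}
M=mS+\int_\Gamma\tr(\Lambda\II)\,d\mu\geq mS,\qquad
4\pi\leq\int_\Gamma\Big(\frac{m^2}{4}\frac{\sin\theta}{\theta}-\cos\theta\Big)d\mu .
\end{equation}

\textbf{Step 2: Passage to the limit}

Now let $\Gamma$ be as in the statement. It is not flat, since $M_2(S)>M_1(S)$. Approximate it by smooth strictly convex surfaces $\Gamma_j$, and apply Step 1 to each. Put $k:=1+4\pi/S\geq3$. By \eqref{eq:m}, $\limsup m_j^2/4\leq k$.

The function $\theta-3\sin\theta/(2+\cos\theta)$ has derivative $(1-\cos\theta)^2/(2+\cos\theta)^2$, so it is positive on $(0,\pi]$. As $k\geq3$, this implies
$$
k\,\frac{\sin\theta}{\theta}-\cos\theta<k-1=\frac{4\pi}{S}\qquad\text{for }0<\theta\leq\pi .
$$
Thus \eqref{eq:m} forces $m_j\to2\sqrt k$, $\int|Y_j|\,d\mu_j\to0$, and $\int\tr(\Lambda_j\II_j)\,d\mu_j\to0$.

Write the surfaces as radial graphs about an interior point. Since $H_j-m_j=\tr(\Lambda_j\II_j)-\dv Y_j$, the measures $(H_j-m_j)\,d\mu_j$ tend to zero as distributions on $\SSS^2$. By \eqref{eq:graph}, $H_j\,d\mu_j\geq c\tr(\nabla^2f_j+f_jg)\,d\omega$. Hence $0\leq\nabla^2f+fg\leq Cg$, so $f\in C^{1,1}$, and by convexity $f_j\to f$ in $C^1$. Now $H_j\,d\mu_j$ is linear in the bounded measures $\nabla^2f_j+f_jg$, with uniformly convergent coefficients, so it converges to $H\,d\mu$. Therefore $H=2\sqrt k$ almost everywhere. By elliptic regularity $\Gamma$ is smooth, and by Alexandrov's theorem on embedded surfaces of constant mean curvature it is a sphere.
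\end{proof}

Let $\Gamma_0$ be the sphere of area $2\pi$ in $\HH^3$, or the unit sphere in $\RR^3$, centered at the origin. We now consider a sequence of smooth convex surfaces converging to $\Gamma_0$. We suppress the index, and all symbols $o$ and $O$ refer to this sequence. Write
$$
f=\kappa(1+u),\qquad \av{u}=0,\qquad q:=|\nabla u|^2,
$$
where $\kappa$ is a constant. By convexity, $u\to0$ in $C^1$, and the tensors
$$
W:=\nabla^2u+(1+u)g,\qquad T:=(\tr W)g-W
$$
are positive semidefinite. If $J$ denotes rotation by a right angle, then $T(\xi,\xi)=W(J\xi,J\xi)$. Define
\begin{gather*}
Q_1:=\av{q},\qquad Q_2:=\av{q^2},\qquad \R:=\av{T(\nabla u,\nabla u)},\\
E:=\av{u^2}+Q_2+\R,\qquad \D:=\tfrac12\R-\av{u^2}+\av{uq}+\tfrac14Q_1^2 .
\end{gather*}
Note that $Q_1^2\leq Q_2$, and that $E\to0$ because $\av{\tr W}=2$.

\begin{lem}\label{lem:expansion}
In $\HH^3$, with $\e:=S-2\pi$,
\begin{equation}\label{eq:expH}
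\frac{M^2-M_1(S)^2}{48\pi^2}=\D+\frac3{40}Q_2-\frac1{16}Q_1^2-\frac{\e\,Q_1}{12\pi}+o(E+\e^2).
\end{equation}
In $\RR^3$,
\begin{equation}\label{eq:expE}
y-6x+5=3\D+\frac3{20}Q_2-\frac1{12}Q_1^2+o(E),\qquad 1-x=\frac{Q_1}{6}+O(E).
\end{equation}
The same formulas hold for truncated balls centered at the origin, with $\R:=0$.
\end{lem}

\begin{proof}
Put $\beta:=-a/\kappa^2$, $b:=1-\beta$ and $N:=b+2u+u^2$. Then $f^2+a=\kappa^2N$ and $\tan^2\theta=q/N$. We have
$$
\frac{\theta}{\sin\theta\cos\theta}=1+\frac{2q}{3N}-\frac{2q^2}{15N^2}+O(q^3),\qquad
1-\theta\cot\theta=\frac{q}{3N}\,(1+O(q)).
$$
Define $s$ and $m$ by $1+s=b\kappa^2S/4\pi$ and $1+m=b\kappa M/8\pi$. By \eqref{eq:graph} and \eqref{eq:radialM}, up to errors $o(E)$,
\begin{align*}
1+s&=b\,\Big\langle\frac1N+\frac{q}{2N^2}-\frac{q^2}{8N^3}\Big\rangle,\\
1+m&=b\,\Big\langle(1+u)\Big(\frac1N+\frac{q}{3N^2}-\frac{q^2}{15N^3}\Big)\Big\rangle+\frac{\R}{6b}.
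\end{align*}
Expanding in $u$ gives
\begin{align*}
s&=\frac{Q_1}{2b}+\frac{4-b}{b^2}\av{u^2}-\frac{2}{b^2}\av{uq}-\frac{Q_2}{8b^2}+o(E),\\
m&=\frac{Q_1}{3b}+\frac{4-3b}{b^2}\av{u^2}-\frac{4-b}{3b^2}\av{uq}-\frac{Q_2}{15b^2}+\frac{\R}{6b}+o(E).
\end{align*}

In $\HH^3$ we have $\beta\to1/3$ and
$$
M^2-M_1(S)^2=\frac{64\pi^2}{b^2\kappa^2}\big(2m-(1+\beta)s+m^2-\beta s^2\big).
$$
The first factor tends to $48\pi^2$. The second equals
$$
\frac{1-3\beta}{6b}Q_1+\frac12\R-\av{u^2}+\av{uq}+\frac3{40}Q_2+\frac1{16}Q_1^2+o(E).
$$
Moreover,
$$
\frac{1-3\beta}{b}=1-\frac{S}{2\pi(1+s)}=\frac34Q_1-\frac{\e}{2\pi}+o(\sqrt E).
$$
This proves \eqref{eq:expH}.

In $\RR^3$ we have $b=1$, $x=(1+s)/(1+m)^2$ and $y=\av{(1+u)^{-3}}/(1+m)^3$. Hence $1-x=2m-s+O(E)$, and
$$
(1+m)^3(y-6x+5)=6\av{u^2}-6s+9m-6sm+15m^2+o(E).
$$
Substituting $s$ and $m$ gives \eqref{eq:expE}.
\end{proof}

The quantity $\D$ has no evident sign, but it is asymptotically a sum of squares. Let
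$$
\phi:=u-\tfrac12(q-Q_1),\qquad \Sigma:=du\otimes du-\tfrac12q\,g,
$$
and let $v$ be the solution of $-\Delta v=\phi$ with mean zero.

\begin{lem}\label{lem:squares}
We have
\begin{equation}\label{eq:squares}
\D=\tfrac12\big\langle T\big(\nabla(u-2v),\nabla(u-2v)\big)\big\rangle+\tfrac12\|\Sigma-2\tf v\|^2+o(E).
\end{equation}
If $u$ is orthogonal to the linear functions, then for each $\gamma>0$ there is $c>0$ such that eventually $\D+\gamma Q_2\geq cE$.
\end{lem}

\begin{proof}
Since $\dv\Sigma=\Delta u\,\nabla u$, we have
$$
T\nabla u=\nabla\big(u+\tfrac12u^2-\tfrac12q\big)+\dv\Sigma .
$$
Pairing with $\nabla v$ gives
\begin{equation}\label{eq:pairing}
\av{T(\nabla u,\nabla v)}+\av{\Sigma\cdot\tf v}=\|\phi\|^2+o(E).
\end{equation}
Next, integrate by parts once in the terms of $\av{T(\nabla v,\nabla v)}$ that contain $\nabla^2u$. Since $u\to0$ in $C^1$ and $\|v\|_{W^{2,2}}^2=O(E)$, we obtain
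\begin{equation}\label{eq:Tvv}
\av{T(\nabla v,\nabla v)}=\|\nabla v\|^2+o(E).
\end{equation}
Also $\|\Sigma\|^2=Q_2/2$. By \eqref{eq:bochner}, \eqref{eq:pairing} and \eqref{eq:Tvv}, the right side of \eqref{eq:squares} is $\frac12\R+\frac14Q_2-\|\phi\|^2+o(E)$. This equals $\D+o(E)$, because $\|\phi\|^2=\av{u^2}-\av{uq}+\frac14(Q_2-Q_1^2)$.

If $u$ is orthogonal to the linear functions, it involves only eigenvalues of $-\Delta$ that are at least $6$. So $\|\nabla v\|\leq\|u\|/\sqrt6+C\sqrt{Q_2}$. Applying Cauchy--Schwarz in \eqref{eq:pairing} and using \eqref{eq:Tvv}, we get
$$
\|u\|^2\leq\|u\|\sqrt{\R/6}+C\sqrt{Q_2E}+o(E).
$$
Hence $\|u\|^2\leq\R/6+C\sqrt{Q_2E}+o(E)$. It follows that eventually
$$
\D\geq\tfrac14(\R+\|u\|^2)-C\sqrt{Q_2E}-o(E)\geq\tfrac18E-CQ_2 .
$$
By \eqref{eq:squares} we also have $\D\geq-o(E)$. A suitable convex combination of these two bounds proves the last claim.
\end{proof}

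The next lemma is the source of the round faces.

\begin{lem}\label{lem:rigidity}
Let $\varphi_j$ be smooth, uniformly Lipschitz convex functions on an open square $O\subset\RR^2$, converging to $\varphi$. Put $\zeta_j(z):=J(z-D\varphi_j(z))$, and suppose that $\int_OD^2\varphi_j(\zeta_j,\zeta_j)\,dz\to0$. Let $\varphi$ be differentiable at $z_0$, with $p_0:=D\varphi(z_0)\neq z_0$. If the closed disk with center $p_0$ and radius $|z_0-p_0|$ lies in $O$, then $\varphi$ is affine with gradient $p_0$ on this disk.
\end{lem}

\begin{proof}
The fields $\zeta_j$ are divergence free. So for $F=F(z,p)\in C_c^\infty(O\times\RR^2)$,
$$
\int_O\Big(F_z(z,D\varphi_j)\cdot\zeta_j+D^2\varphi_j\big(F_p(z,D\varphi_j),\zeta_j\big)\Big)dz=0 .
$$
The integrals $\int_O\Delta\varphi_j$ are bounded, so the second term tends to zero by Cauchy--Schwarz. Since $D\varphi_j\to D\varphi$ almost everywhere,
\begin{equation}\label{eq:kinetic}
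\int_OF_z(z,D\varphi)\cdot J(z-D\varphi)\,dz=0 .
\end{equation}
Let $\Phi_t(z,p):=(p+e^{tJ}(z-p),p)$. Take $F\geq0$ positive at $(z_0,p_0)$ and supported in a small neighborhood of this point. Then \eqref{eq:kinetic} applies to $F\circ\Phi_{-t}$ for all $t$, and shows that $\int_O(F\circ\Phi_{-t})(z,D\varphi)\,dz$ is independent of $t$. This integral is positive for $t=0$, because $D\varphi(z)\to p_0$ as $z\to z_0$.

Shrinking the support of $F$, we see that every $\Phi_t(z_0,p_0)$ lies in the closure of the graph of $D\varphi$. Thus $p_0$ is a subgradient of $\varphi$ at every point of the boundary circle. The convex function $\varphi(z)-p_0\cdot z$ therefore attains its minimum on the whole circle, and hence on the disk.
\end{proof}

\begin{prop}\label{prop:caps}
Suppose that $E=O(\e^2)$ for some sequence of positive numbers $\e\to0$. Then there is a fine sequence of packings, with unions $\U$ and cap functions $w$, such that
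\begin{equation}\label{eq:caps}
\int_\U|\nabla u-\nabla w|^4\,d\omega=o(\e^2),\qquad \int_{\SSS^2\setminus\U}q\,d\omega=o(\e).
\end{equation}
Consequently,
\begin{equation}\label{eq:Qsigma}
Q_1=\frac{\sigma_4}{8}+o(\e),\qquad
Q_2\geq\frac{\sigma_6}{12}-o(\e^2)\geq\frac{4}{3\delta}Q_1^2-o(\e^2).
\end{equation}
\end{prop}

\begin{proof}
Fix a small $\eta>0$, and let $O_k\subset\RR^2$ be the open square of side $k\eta^{-2}$ centered at $0$. A \emph{cell} is the image $Z$ of $O_1$ under
$$
\omega(z):=(\sqrt\e\,z,1)\big/\sqrt{1+\e|z|^2},
$$
in some orthonormal coordinates of $\RR^3$. For small $\e$, choose disjoint cells that cover $\SSS^2$ up to area $\eta$. Call a cell \emph{good} if the mean of $q^2+T(\nabla u,\nabla u)$ over $\omega(O_3)$ is at most $\e^2/\eta$. The sets $\omega(O_3)$ have bounded overlap, so the remaining cells have total area $O(\eta)$.

We claim that, far enough along the sequence, every good cell $Z$ contains a packing, with union $\U_Z$, such that
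\begin{equation}\label{eq:cell}
\int_{\U_Z}|\nabla u-\nabla w|^4\leq\eta\e^2|Z|,\qquad
\big|\{\eta\e\leq q\leq\e/\eta\}\cap Z\setminus\U_Z\big|\leq10\eta|Z| .
\end{equation}
Suppose that this fails for a sequence of good cells. The functions
$$
\varphi_j(z):=\e^{-1}\sqrt{1+\e|z|^2}\,\big(1+u(\omega(z))\big)
$$
are convex, being rescaled restrictions of the homogeneous extension of $1+u$. If $\Pi$ is the projection to the first two coordinates, then on $O_3$
$$
D\varphi_j-z=\e^{-1/2}\,\Pi\nabla u+o(1),\qquad
D^2\varphi_j=\e^{-1}\sqrt{1+\e|z|^2}\;\omega^*W .
$$
So $D\varphi_j$ is bounded in $L^4(O_3)$. By convexity it is bounded on $O_2$, and $\int_{O_2}\Delta\varphi_j$ is bounded too. After subtracting constants and passing to a subsequence, $\varphi_j\to\varphi$ on $O_2$, and $D\varphi_j\to D\varphi$ boundedly almost everywhere.

In the coordinates $z$, the field $J\nabla u$ differs from $\pm\zeta_j$ by $o(1)$, uniformly on $O_2$. The mean of $\e^{-1}W(J\nabla u,J\nabla u)$ over $\omega(O_3)$ is at most $\e/\eta$. Hence $\int_{O_2}D^2\varphi_j(\zeta_j,\zeta_j)\to0$, and Lemma \ref{lem:rigidity} applies.

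Let $K$ be the set of points $z\in O_1$, at distance more than $2/\eta$ from $\partial O_1$, at which $\varphi$ is differentiable and $0<|z-D\varphi(z)|\leq1/\eta$. Each such point lies on the boundary of a disk in $O_1$, inside which $D\varphi$ is equal to the center of the disk. For each center $p$ that occurs, take the union of the corresponding open disks. Different centers give disjoint open disks, so there are countably many, and they cover $K$ up to a null set.

Select finitely many of these disks and shrink them slightly, so that they cover $K$ up to area $\eta|O_1|$. Replace the disk of center $p$ and radius $\rho$ by the cap of center $\omega(p)$ and radius $\rho\sqrt\e$. For small $\e$ these caps form a packing in $Z$. The first inequality in \eqref{eq:cell} eventually holds, because $D\varphi_j-z\to p-z$ on each disk. So does the second, because $q/\e\to|z-D\varphi|^2$ almost everywhere and the excluded strip along $\partial O_1$ has area at most $8\eta|O_1|$. This contradiction proves the claim.

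Now combine the packings of all good cells. The set $\{q>\e/\eta\}$ has area $O(\eta^2)$. So $q\leq\eta\e$ outside $\U$, except on a set of area $O(\eta)$. By Cauchy--Schwarz the integral of $q$ over that set is $O(\sqrt\eta\,\e)$. Letting $\eta\to0$ slowly along the sequence gives fine packings that satisfy \eqref{eq:caps}. Finally, \eqref{eq:Qsigma} follows from \eqref{eq:caps}, \eqref{eq:moments} and Lemma \ref{lem:packing}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:profile}, \ref{thm:shape} and \ref{thm:blaschke}]
It suffices to argue along an arbitrary sequence $\e\downarrow0$. In Steps 1--3 we work in $\HH^3$, with $S=2\pi+\e$. The polynomial
$$
P(t):=\Big(\frac1{10\delta}-\frac1{16}\Big)t^2-\frac{t}{12\pi}
$$
has positive leading coefficient, as $\delta\leq1$ by Cauchy--Schwarz. Its minimum is attained only at $t_*:=\frac{10\delta}{3\pi(8-5\delta)}$, and
$$
48\pi^2P(t_*)=-\frac{20\,\delta}{3(8-5\delta)}.
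$$

\textbf{Step 1: The upper bound}

By Lemma \ref{lem:packing}, take fine packings with $\sigma_4=8t_*\e$ and $\sigma_4^2/\sigma_6\to4\delta$. Form the corresponding truncated balls, with radii chosen so that the area is $S$. They converge to the ball bounded by $\Gamma_0$, and $u=(\hat w-\av{\hat w})/(1+\av{\hat w})$. By \eqref{eq:moments}, up to errors $o(\e^2)$,
$$
\av{u^2}=\frac{Q_2-Q_1^2}{4},\qquad \av{uq}=\frac{Q_2}{4}-\frac{Q_1^2}{2},\qquad Q_2=\frac{4}{3\delta}Q_1^2 .
$$
Also $Q_1=t_*\e+o(\e)$. Thus $E=O(\e^2)$ and $\D=o(\e^2)$, and \eqref{eq:expH} gives
\begin{equation}\label{eq:upper}
M_{\min}(S)^2-M_1(S)^2\leq48\pi^2P(t_*)\,\e^2+o(\e^2).
\end{equation}

\textbf{Step 2: The lower bound}

Take minimizers of area $S$. They satisfy $M\leq M_1(S)$. By the Blaschke selection theorem and Proposition \ref{prop:sphere}, they converge to $\Gamma_0$ after suitable isometries. Replace them by smooth convex surfaces so close that the changes in $S$ and $M$, and the volume of the symmetric difference, are $o(\e^2)$.

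We may assume that $u$ is orthogonal to the linear functions. To see this, let $f_p$ be the function $f$ computed with origin $p$, and consider the continuous vector field $p\mapsto\int f_p(\omega)\,\omega\,d\omega$. For $\Gamma_0$ it points strictly outward along every small sphere about the center. For our surfaces it therefore has zeros that tend to the center, and we move these zeros to the origin.

Since $Q_1^2\leq Q_2$, we have $\frac3{40}Q_2-\frac1{16}Q_1^2\geq\frac1{80}Q_2$. So \eqref{eq:expH} and Lemma \ref{lem:squares} give
$$
cE-C\e\sqrt E\leq o(E+\e^2).
$$
Hence $E=O(\e^2)$, and Proposition \ref{prop:caps} applies. We can now write \eqref{eq:expH} as
\begin{equation}\label{eq:lower}
\frac{M^2-M_1(S)^2}{48\pi^2}=\D+\frac3{40}\Big(Q_2-\frac{4}{3\delta}Q_1^2\Big)+\e^2P(Q_1/\e)+o(\e^2).
\end{equation}
By \eqref{eq:squares} and \eqref{eq:Qsigma}, each of the first two terms on the right is at least $-o(\e^2)$. Together with \eqref{eq:upper}, this proves Theorem \ref{thm:profile}.

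\textbf{Step 3: The shape of minimizers}

Comparing \eqref{eq:upper} with \eqref{eq:lower}, we find
$$
\D=o(\e^2),\qquad Q_2=\frac4{3\delta}Q_1^2+o(\e^2),\qquad Q_1/\e\to t_* .
$$
By \eqref{eq:Qsigma}, the packings of Proposition \ref{prop:caps} satisfy $\sigma_4/\e\to8t_*$ and $\sigma_4^2/\sigma_6\to4\delta$. These are the limits in Theorem \ref{thm:shape}. We also get $Q_2=\sigma_6/12+o(\e^2)$, so \eqref{eq:caps} shows that the integral of $q^2$ outside $\U$ is $o(\e^2)$. Therefore
\begin{equation}\label{eq:L4}
\av{|\nabla u-\nabla w|^4}=o(\e^2).
\end{equation}

Put $v_0:=w^2/4\in C^{1,1}$. On the caps $\nabla^2w=-g+o(1)$, and $\|w\|=O(\e)$. Using \eqref{eq:L4}, we obtain
$$
\|2\tf v_0-\Sigma\|=o(\e),\qquad \|\Delta v_0+w-\tfrac12q\|=o(\e).
$$
By \eqref{eq:squares} we also have $\|2\tf v-\Sigma\|=o(\e)$, so $\|\tf(v-v_0)\|=o(\e)$. For $h$ orthogonal to the affine functions, \eqref{eq:bochner} gives $\|\tf h\|^2\geq\frac13\|\Delta h\|^2$. Hence $\Delta(v-v_0)$ is within $o(\e)$ of a linear function. As $-\Delta v=u-\frac12(q-Q_1)$, this means that
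$$
\|u-w-c_0-\xi\cdot\omega\|=o(\e)
$$
for some $c_0\in\RR$ and $\xi\in\RR^3$, both necessarily $O(\e)$.

Consider the truncated ball given by $\kappa(1+c_0)(1+\hat w)$. Its normals are uniformly close to radial. So translating it by a vector $\xi'=O(\e)$ at the origin changes its radial function by $\xi'\cdot\omega+o(\e)$. For a suitable $\xi'$, the radial function of the translated body is within $o(\e)$ in $L^2$ of the radial function of our surface. The symmetric difference then has volume $o(\e)$, which proves Theorem \ref{thm:shape}.

\textbf{Step 4: The Euclidean case}

Let $x=1-\e$. Take the packings of Lemma \ref{lem:packing} with $\sigma_4=48\e(1+\eta)$, where $\eta\downarrow0$ slowly. By \eqref{eq:expE} and continuity, after shrinking all caps by a common factor $1-o(1)$ the truncated unit ball has exactly the given value of $x$. As in Step 1, $\D=o(\e^2)$ and $Q_2=\frac4{3\delta}Q_1^2+o(\e^2)$, while now $Q_1=6\e+O(\e^2)$. So \eqref{eq:expE} gives
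\begin{equation}\label{eq:upperE}
y_{\min}(x)-6x+5\leq36\Big(\frac1{5\delta}-\frac1{12}\Big)\e^2+o(\e^2).
\end{equation}

Conversely, take bodies that attain $y_{\min}(x)$, scaled so that $M=8\pi$. Among all convex bodies with $M>0$, equality in \eqref{eq:minkowski} holds only for balls \cite{schneider}. So after translations these bodies converge to the unit ball. Smooth and center them as in Step 2. Since $\frac3{20}>\frac1{12}$, Lemma \ref{lem:squares}, \eqref{eq:expE} and \eqref{eq:upperE} give $E=O(\e^2)$, and hence $Q_1=6\e+O(\e^2)$. Inserting \eqref{eq:squares} and \eqref{eq:Qsigma} in \eqref{eq:expE} gives the reverse of \eqref{eq:upperE}. This proves Theorem \ref{thm:blaschke}.
\end{proof}

\section{Proof of Theorem \ref{thm:symmetry}}\label{sec:symmetry}

We compare a given surface of revolution with one built from flat, spherical and cylindrical pieces. We then improve the latter by cutting off a small cap away from the axis.

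\begin{proof}[Proof of Theorem \ref{thm:symmetry}]
\hfill\\
\textbf{Step 1: A one-dimensional integral}

Let $\Gamma\subset\HH^3$ be a convex surface of revolution. Let $\rho$ be the distance to the axis and $t:=\tanh\rho$. Parametrize a meridian by arclength $s$, and write $d\rho/ds=\cos\psi$ with $0\leq\psi\leq\pi$. If $\Gamma$ is smooth, its principal curvatures are $t^{-1}\sin\psi$ and $\psi'+t\sin\psi$, and $d\mu=2\pi\sinh\rho\,ds$. Integrating the term with $\psi'$ by parts, we obtain for every $\lambda$
\begin{equation}\label{eq:rot}
M-\lambda S=2\pi\int\Big[(1+t^2)\sin\psi+\Big(\frac\pi2-\psi\Big)\cos\psi-\lambda t\Big]\cosh\rho\,ds .
\end{equation}
By approximation this holds without smoothness. The bracket is unchanged under $\psi\mapsto\pi-\psi$, so from now on we take $\psi\in[0,\pi/2]$ with $\cos\psi=|d\rho/ds|$.

Write the bracket as $F(t,\psi)\cos\psi$. Then
\begin{equation}\label{eq:Fpsi}
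\cos^2\psi\;\partial_\psi F=\sin^2\psi-\lambda t\sin\psi+t^2 .
\end{equation}
If $\lambda\leq2$, then $F$ is smallest at $\psi=0$, which describes a plane. If $\lambda>2$, write $\lambda=\kappa+1/\kappa$ with $\kappa>1$, and suppose that $\kappa t<1$. The right side of \eqref{eq:Fpsi} is then $(\sin\psi-\kappa t)(\sin\psi-t/\kappa)$. So $F$ is smallest at $\psi=0$ or at $\psi_1:=\arcsin(\kappa t)$, which describes a sphere with principal curvatures $\kappa$. Direct substitution gives
\begin{equation}\label{eq:switch}
F(t,\psi_1)-F(t,0)=\sin\psi_1(1-\cos\psi_1)\big(\kappa^{-2}-\gamma(\psi_1)\big),
\end{equation}
where
$$
\gamma(\psi):=\frac{\psi-\sin\psi}{\sin\psi\,(1-\cos\psi)} .
$$
The derivatives of the numerator and the denominator have ratio $1/(1+2\cos\psi)$, which is strictly increasing. Hence $\gamma$ increases strictly from $1/3$ to $\pi/2-1$ on $(0,\pi/2]$.

\textbf{Step 2: Cutting off a cap}

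We claim that no minimizer contains an open piece of a sphere with $\kappa^2<3$. Suppose that one does, and put $\lambda=\kappa+1/\kappa$. Cut off a small cap of this piece, creating a face of radius $\rho_0$. The changes in $M$ and $S$ are the same as on a complete sphere. By \eqref{eq:rot} and \eqref{eq:switch}, $M-\lambda S$ decreases by at least $c\rho_0^4$ for some $c>0$, and $S$ changes by $O(\rho_0^4)$.

Restore the area by a smooth normal variation of size $O(\rho_0^4)$, supported elsewhere in the spherical piece. This preserves convexity. For a normal speed $h$, the first variations of $M$ and $S$ are $2(\kappa^2+1)\int h$ and $2\kappa\int h$. So $M-\lambda S$ changes by only $O(\rho_0^8)$. We have lowered $M$ at fixed area, which proves the claim.

\textbf{Step 3: Comparison}

Suppose that $\Gamma$ is a minimizer of revolution with $S>2\pi$, and is not a flat double disk. Let $R:=\max\rho$, $t_R:=\tanh R$, and
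$$
\lambda_R:=\min\{\pi/2,\ 1+t_R^2\}\big/t_R .
$$
The $\psi$-derivative of the bracket in \eqref{eq:rot} is $\cos\psi\,\big(t^2-(\frac\pi2-\psi)\tan\psi\big)$, which changes sign once, from positive to negative. So the bracket is at least $\min\{\pi/2,1+t^2\}-\lambda t$. Since $\min\{\pi/2,1+t^2\}/t$ decreases on $(0,1)$, we have $F\geq0$ for $t\leq t_R$ and $0\leq\lambda\leq\lambda_R$. If also $\lambda>2$, then $\kappa t_R\leq1$.

For such $\lambda$, let $\Gamma_\lambda$ be the surface of revolution made of two mirror halves, on each of which $\rho$ runs over $[0,R]$ and $\psi$ minimizes $F(t,\cdot)$. By Step 1, each half is a flat disk surrounded by a spherical zone, where either part may be absent. Thus $\Gamma_\lambda$ is convex. Its area is continuous in $\lambda$, by dominated convergence. The meridian of $\Gamma$ crosses each level $\rho\in(0,R)$ at least twice, and $F\geq0$. So \eqref{eq:rot} gives
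\begin{equation}\label{eq:compare}
M(\Gamma)\geq M(\Gamma_\lambda)+\lambda\big(S-S(\Gamma_\lambda)\big).
\end{equation}
For $\lambda=0$, the surface $\Gamma_\lambda$ is the double disk of radius $R$, whose area is less than $S$. There are three cases.

Suppose first that $S(\Gamma_\lambda)=S$ for some $\lambda\leq\lambda_R$. Then $\Gamma_\lambda$ is a minimizer by \eqref{eq:compare}, and it has a spherical part. By Step 2, $\kappa^2\geq3$. By \eqref{eq:switch} it then has no flat part, so it bounds the intersection of two balls of area $4\pi/(\kappa^2-1)\leq2\pi$. This contradicts $S>2\pi$.

In the remaining cases we take $\lambda=\lambda_R$, and we have $S>S(\Gamma_\lambda)$. Suppose that $t_R^2\geq\pi/2-1=:t_0^2$. Then $\lambda=\pi/(2t_R)\leq t_0+1/t_0$. So either $\lambda\leq2$ or $\kappa^{-2}\geq\pi/2-1$, and $\Gamma_\lambda$ is the double disk. The right side of \eqref{eq:compare} is then the tangent line of the strictly concave function $M_2$ at $S(\Gamma_\lambda)$. Hence $M(\Gamma)>M_2(S)$, a contradiction.

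Finally, suppose that $t_R^2<\pi/2-1$. Then $\kappa=1/t_R$, and $\Gamma_\lambda$ is a sphere or a drum of radius $R$. If $\kappa^2\geq3$, it is a sphere. The right side of \eqref{eq:compare} is then a tangent line of the strictly concave function $M_1$, so $M(\Gamma)>M_1(S)$, a contradiction. If $\kappa^2<3$, insert a piece of the cylinder $\rho=R$ along the equator of $\Gamma_\lambda$, so that the area becomes $S$. This preserves convexity, and by \eqref{eq:rot} it does not change $M-\lambda S$. By \eqref{eq:compare} the new surface is a minimizer, contrary to Step 2.

This proves the first assertion. With Proposition \ref{prop:sphere}, it shows that drums are never minimizers. It also shows that $M_{\min}(S)<M_1(S)$ for all $S>2\pi$. For $2\pi<S\leq\hat S$ we have $M_1(S)\leq M_2(S)$, so the disk is not a minimizer either. The symmetry group of a minimizer is then a compact subgroup of $O(3)$ that contains no circle group, and so it is finite.
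\end{proof}

\section{Comparison of $\delta$ with the Hexagonal Density}\label{sec:delta}

The densest packing of equal disks has density $\pi/\sqrt{12}=0.90689\ldots$. We show that $\delta$ is slightly larger. The upper bound adapts the polygon method of L. Fejes T\'oth \cite{fejes-toth}.

\begin{prop}
We have $0.908<\delta<0.92$.
\end{prop}

\begin{proof}
Take the hexagonal packing of unit disks, and insert a disk of radius $\rho=2/\sqrt3-1$ in each gap. There are two gaps per unit disk. Restricting to large squares and rescaling gives
$$
\delta\geq\frac{\pi}{\sqrt{12}}\,\frac{(1+2\rho^4)^2}{1+2\rho^6}>0.908 .
$$

For the upper bound, rescale a given configuration, together with its square $O$, so that $\sum\rho_i^4=\sum\rho_i^6$. Put $s_i:=\rho_i^2$ and $k(s):=(1-s)^2/0.86$. The quotient in \eqref{eq:delta} becomes
\begin{equation}\label{eq:quotient}
\frac{\pi}{|O|}\sum s_i(2s_i-s_i^2)\leq0.14+0.86\,\frac{\pi}{|O|}\sum_{k(s_i)<1}s_i\big(1-k(s_i)\big).
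\end{equation}
Keep only the disks with $k(s_i)<1$; these have $s_i>0.072$. Their power diagram divides $O$ into convex polygons, each containing its own disk. If the $i$-th polygon has $n_i$ sides, its area is at least $\sqrt{12}\,(1+c_{n_i})s_i$, where $1+c_n:=n\tan(\pi/n)/\sqrt{12}$. Euler's formula gives $\sum(6-n_i)\geq0$, see \cite{fejes-toth}. We claim that
\begin{equation}\label{eq:polygon}
s\big(c_n+k(s)\big)\geq0.035\,(6-n)\qquad\text{for } s\geq0.072,\ n\geq3 .
\end{equation}

The sequence $c_n$ is convex and decreasing, with $c_3=0.5$, $c_5>0.048$, $c_6=0$, $c_7>-0.027$, and $c_n>-0.094$ for all $n$. Let $n\geq6$. The left side of \eqref{eq:polygon} can be negative only if $k(s)<0.094$, and then $s<1.29$. So it is at least $-1.29\cdot0.027\,(n-6)$, which suffices. Now let $n\leq5$, so that $c_n\geq0.048\,(6-n)$. This settles $s\geq0.73$. On $[0.072,0.73]$, the function $s(0.048+k(s))$ first increases and then decreases, and it exceeds $0.075$ at both endpoints. This settles $n=4,5$. For $n=3$ we gain the further term $0.452\,s>0.03$. Thus \eqref{eq:polygon} holds.

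Summing \eqref{eq:polygon} over the disks gives
$$
\sum s_i\big(1-k(s_i)\big)\leq\sum(1+c_{n_i})s_i\leq|O|/\sqrt{12}.
$$
By \eqref{eq:quotient}, $\delta\leq0.14+0.86\,\pi/\sqrt{12}<0.92$.
\end{proof}

Consequently, the constant $20\delta/(3(8-5\delta))$ in Theorem \ref{thm:profile} lies between $1.74$ and $1.81$, and the constant $36/(5\delta)-3$ in Theorem \ref{thm:blaschke} lies between $4.82$ and $4.93$.

\end{document}
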